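\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{A short proof for lines in Euclidean Ramsey theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Write $\ell_m$ for $m$ equally spaced collinear points with spacing one. Conlon and Wu proved that, for some fixed $m$, every Euclidean space has a red/blue-colouring with neither a red $\ell_3$ nor a blue $\ell_m$. We give a half-page proof, with $m = 100$, which uses nothing beyond arithmetic modulo $25$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\EE^n$ be $\RR^n$ with its usual distance. For finite configurations $X_1$ and $X_2$, the notation $\EE^n \nrightarrow (X_1, X_2)$ says that the points of $\EE^n$ can be coloured red and blue so that no isometric copy of $X_1$ is entirely red and no isometric copy of $X_2$ is entirely blue. If there is no such colouring, we write $\EE^n \rightarrow (X_1, X_2)$.

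Such relations were first studied by Erd\H{o}s, Graham, Montgomery, Rothschild, Spencer and Straus~\cite{EGMRSS}, with particular attention to the configuration $\ell_m = \{0, 1, \dots, m-1\} \subset \EE^1$. They found a single rule showing that $\EE^n \nrightarrow (\ell_6, \ell_6)$ in every dimension. By contrast, it follows from work of Szlam~\cite{Sz} and Frankl and Wilson~\cite{FW} that $\EE^n \rightarrow (\ell_2, \ell_m)$ once $n$ is large in terms of $m$. Conlon and Fox~\cite{CF} and Arman and Tsaturian~\cite{AT} asked which way $\ell_3$ behaves, and Conlon and Wu~\cite{CW} settled the matter with the following theorem.

\begin{theorem} \label{thm:main}
There is a natural number $m$ such that $\EE^n \nrightarrow (\ell_3, \ell_m)$ in every dimension $n$.
\end{theorem}

Several proofs are known. In each of them, the real work is to show that a quadratic sequence with an arbitrary real linear coefficient meets a prescribed periodic set within a bounded number of steps. Conlon and Wu, who obtained $m = 10^{50}$, combined Diophantine approximation with a random colouring and a bound on sign patterns. F\"uhrer and T\'oth~\cite{FT} reached $m = 1177$ through Dirichlet's approximation theorem, the quadratic residues modulo $29$ and a case analysis of rounding errors. The best bound, $m = 20$, is due to Currier, Moore and Yip~\cite{CMY}. It relies on a computer verification, as does the recent simplification of their method by Leung and Yip~\cite{LY}. Finally, Conlon and F\"uhrer~\cite{CFu} extended the theorem from $\ell_3$ to all finite non-spherical sets, using Weyl's equidistribution theorem and the Erd\H{o}s--Tur\'an--Koksma inequality.

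Here we prove Theorem~\ref{thm:main}, with $m = 100$, without any of these tools. Our colouring is spherical, an idea from~\cite{EGMRSS}, and the reduction to quadratic sequences is that of~\cite{CW}. The colouring belongs to the family introduced in~\cite{CMY}, and the check for red copies is the usual one (see, for instance,~\cite[Lemma~2.2]{LY}). What we believe to be new is the treatment of blue copies. The proofs in~\cite{CW, FT} pass to a subsequence whose step comes from a rational approximation to the linear coefficient. We instead work modulo a perfect square and always take every fifth term. The quadratic sequence then becomes an arithmetic progression, as in the standard evaluation of exponential sums to a square modulus, and we can control its common difference by choosing where to start.

\section{Preliminaries}

We need just one lemma. Throughout, two real numbers are congruent mod $25$ if their difference lies in $25\ZZ$, and $R = [0,6) + 25\ZZ$ is the set of reals congruent to a number in $[0,6)$.

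\begin{lemma} \label{lem:hit}
Let $p(k) = 6k^2 + bk + c$, where $b, c \in \RR$. Then $p(k) \in R$ for some $k \in \{0, 1, \dots, 99\}$.
\end{lemma}

\begin{proof}
For every integer $k$,
\[p(k+5) - p(k) = 60k + 150 + 5b \equiv 10k + 5b \pmod{25},\]
and the right-hand side depends only on $k$ mod $5$. As $r$ runs over $0, 1, 2, 3, 4$, the number $10r$ runs over $0, 10, 20, 5, 15$ mod $25$. We may therefore choose $r$ so that $10r + 5b$ is congruent to some $s \in [1,6)$. Then
\[p(r + 5j) \equiv p(r) + js \pmod{25} \qquad \text{for } j = 0, 1, \dots, 19.\]
If $p(r) \in R$, we are done. Otherwise, $p(r)$ is congruent to some $t \in [6, 25)$. Since $t + 19s \geq 25$, there is a least $j \in \{1, \dots, 19\}$ with $t + js \geq 25$ and, since $s < 6$, this $j$ satisfies $t + js < 31$. Hence $p(r + 5j) \in R$, where $r + 5j \leq 99$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Colour $x \in \EE^n$ red if $6|x|^2 \in R$ and blue otherwise. Every copy of $\ell_m$ consists of points $a + kv$ with $k = 0, 1, \dots, m-1$ and $|v| = 1$. The colour of $a + kv$ is decided by
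\[p(k) = 6|a + kv|^2 = 6k^2 + 12 \langle a, v \rangle k + 6|a|^2.\]

Suppose that some copy of $\ell_3$ is red, so that $p(0), p(1), p(2)$ are congruent mod $25$ to numbers $t_0, t_1, t_2 \in [0,6)$. Then
\[t_0 - 2t_1 + t_2 \equiv p(0) - 2p(1) + p(2) = 12 \pmod{25}.\]
But the left-hand side lies strictly between $-12$ and $12$, and no such number is congruent to $12$ mod $25$. Thus, there is no red $\ell_3$. By Lemma~\ref{lem:hit}, every copy of $\ell_{100}$ contains a red point, so there is no blue $\ell_{100}$ either. \qed

\section{Concluding remarks}

The numbers $6$ and $25$ arise as follows. Suppose that $x$ is coloured red when $d|x|^2 \in [0,d) + q^2\ZZ$, where $q$ is odd and $d$ is coprime to $q$. The argument for red copies needs $4d \leq q^2$. In the argument for blue copies, the available common differences are spaced $q$ apart and we want one in $[1,d)$, which is guaranteed when $d > q$. The smallest solution to $q < d \leq q^2/4$ is $q = 5$, $d = 6$.

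By allowing $s$ to be negative, the same colouring gives $m = 45$. Indeed, in the proof of Lemma~\ref{lem:hit}, one choice of $r$ gives a common difference $s_0 \in [0,5)$ and another gives $s_0 - 5$, so we can arrange that $5/2 \leq |s| \leq 5$. The complement of $R$ consists of intervals of length $19$ separated by gaps of length $6$. The nine numbers $p(r) + js$ with $0 \leq j \leq 8$ span a distance of at least $20$, so they do not all lie in one of these intervals, and their steps are too short to cross a gap. Hence $p(r + 5j) \in R$ for some $j \leq 8$, where now $r + 5j \leq 44$.

This still does not match the computer-assisted bound $m = 20$ of~\cite{CMY}. In the other direction, Hoff, Hu and Liu~\cite{HHL} have recently shown that $\EE^7 \rightarrow (\ell_3, \ell_6)$, so the least $m$ for which Theorem~\ref{thm:main} holds lies between $7$ and $20$. It would be interesting to determine it.

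\end{document}
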